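# A short proof that filtered fiber functors are locally split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved that every filtered fiber functor on a Tannakian category is split by a grading, fpqc-locally on the base. We give a self-contained proof of the full theorem in about two pages. It uses the Rees construction, one filtered colimit and Nakayama's lemma, and no algebraic groups. The same method treats arbitrary totally ordered index groups, and flat affine group schemes with the resolution property over any ring.

## 1. Introduction

**Theorem A** (Ziegler [Z1, Main Theorem 1.2]). *Let $\mathcal T$ be a Tannakian category over a field $k$, and let $\varphi$ be a filtered fiber functor on $\mathcal T$ over a $k$-scheme $S$. Then $\varphi$ is splittable fpqc-locally on $S$.*

The field $k$ and the scheme $S$ are arbitrary. The category $\mathcal T$ need not be neutral or have a tensor generator, and its band need not be smooth.

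### Previous work

The question was raised by Saavedra Rivano [SR, IV.2.2.1]. In [SR, IV.2.4] he gives Deligne's proofs for neutral categories in characteristic zero and for reductive groups.

The only proof of the full theorem that I know of is Ziegler's [Z1, §5]. It has six stages.

1. For a reductive group, it quotes the theorem from [SR, IV.2.4] that the stabilizer of the filtration is parabolic.
2. It passes to smooth connected groups by comparing maximal tori and using a theorem of SGA 3 on extensions of tori by unipotent groups.
3. It passes to non-reduced and disconnected groups by induction of representations.
4. It spreads a splitting out from a point of $S$, using a lifting theorem for cocharacters from SGA 3 and opposite filtrations.
5. It passes to non-neutral categories by extending scalars, using results of Deligne [D].
6. It removes the tensor generator by a limit argument, for which the scheme of splittings must be shown to be representable and flat.

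Cornut [C] adapted Deligne's argument to many reductive group schemes and to arbitrary index groups. Anschütz [A, §2] deduced the case of $\mathbb Q$-filtrations from Theorem A.

For *smooth* affine group schemes over a ring, with enough dualizable representations, Wedhorn [W] and Ziegler [Z2] proved that a splitting exists over every affine base. The proof in [Z2] reduces to [Z1]. The proof in [W] is independent of [Z1]. It rests on a lifting theorem of Alper, Hall and Rydh for henselian pairs of algebraic stacks, and it requires smoothness. Without smoothness, splitting over an affine base can fail [SR, IV.2.2.3.1]. We do not reprove that refinement here.

### What is new

We prove Theorem A by a single construction that replaces all six stages. Apart from elementary commutative algebra, the proof uses one formal fact: a morphism of tensor functors on a rigid category is invertible. It uses neither Tannaka duality nor Deligne's theorem that any two fiber functors are locally isomorphic.

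The idea is as follows. The Rees construction puts $\varphi$ in a family over the affine line. At $t=0$ the family is $\operatorname{gr}\varphi$, which is tautologically split. The grading of $\operatorname{gr}\varphi$ lifts to a flat neighborhood of $t=0$. There it defines a filtration opposite to the given one, and hence a splitting. By flatness, the part of this neighborhood where $t\ne0$ still covers the base, and on that part the family is $\varphi$.

The separate ingredients are known. The Rees construction is standard and is applied to filtered fiber functors in [W]. Lemma 2 below is Ziegler's opposite-filtration argument from stage 4 [Z1, §5.3]. The ring in Lemma 1 is the usual ring of matrix coefficients (compare [D]), and filtered categories of elements are a standard way to prove flatness (compare [Sch]). We prove all of this below. The new point is to apply the opposite-filtration argument at the origin of the Rees family, where a splitting is already given, and to observe that a flat lift of the grading is enough.

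Section 4 uses the same method to prove a more general theorem, which Cornut suggested in a footnote to the introduction of [C]. That section is not needed for Theorem A.

## 2. Definitions

Rings are commutative. Of the Tannakian axioms we use only that $\mathcal T$ is an essentially small, abelian, rigid symmetric monoidal category.

A *tensor functor over a ring $A$* is an additive, strong symmetric monoidal functor $\omega$ from $\mathcal T$ to finitely generated projective $A$-modules. We identify $\omega(X\otimes Y)$ with $\omega(X)\otimes\omega(Y)$, and $\omega(\mathbf 1)$ with $A$. Base change to an $A$-algebra $B$ is written $\omega_B$.

A *grading* of $\omega$ is a functorial decomposition $\omega(X)=\bigoplus_{n\in\mathbb Z}\omega^n(X)$ such that
$$
\omega^0(\mathbf 1)=A,\qquad \omega^i(X)\otimes\omega^j(Y)\subset\omega^{i+j}(X\otimes Y).
$$
These inclusions force $\omega^n(X\otimes Y)=\bigoplus_{i+j=n}\omega^i(X)\otimes\omega^j(Y)$, because the direct sum over $n$ of either side is $\omega(X\otimes Y)$. If $\omega$ is exact, so is each of its direct summands $\omega^n$. Thus a fiber functor with a grading is a graded fiber functor in the sense of [Z1].

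A *filtered module* is a finitely generated projective module $V$ with a finite decreasing filtration $(F^nV)_{n\in\mathbb Z}$ whose quotients $\operatorname{gr}^nV=F^nV/F^{n+1}V$ are projective. Equivalently, there is a decomposition $V=\bigoplus_n V^n$ with
$$
F^nV=\bigoplus_{i\ge n}V^i\quad\text{for all } n. \tag{1}
$$
We then say that the decomposition *splits* the filtration. Tensor products are filtered by $F^n(V\otimes V')=\sum_{i+j=n}F^iV\otimes F^jV'$, and the unit object lies in degree $0$.

A *filtered tensor functor* is a tensor functor with values in filtered modules. It is *splittable* if some grading of the underlying tensor functor splits the filtration for every $X$. A *filtered fiber functor* over a $k$-algebra is a $k$-linear filtered tensor functor $\varphi$ such that every $F^n\varphi$ is exact. By the snake lemma, $\operatorname{gr}\varphi$ is then exact.

*Comparison with [Z1].* There the values of $\varphi$ are defined to be the dualizable filtered quasi-coherent sheaves. Over an affine scheme, such an object $V$ is a filtered module in our sense. Indeed, write its coevaluation as a finite sum $\sum v_i\otimes\lambda_i$ with $v_i\in F^{n_i}V$ and $\lambda_i\in F^{-n_i}V^\vee$. The identity $v=\sum\lambda_i(v)v_i$ exhibits $V$ as a filtered retract of the free module with basis in degrees $n_i$.

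## 3. The proof

### Gradings lift to a flat neighborhood

**Lemma 1.** *Let $\omega$ be a tensor functor over $A$. Let $A\to R$ be a ring homomorphism such that $\eta=\omega_R$ is exact. Then there are a flat $A$-algebra $B$ and a surjective $A$-algebra homomorphism $e\colon B\to R$ such that:*

* *(a) every grading of $\eta$ is the base change along $e$ of a grading of $\omega_B$;*
* *(b) $\ker e$ lies in the Jacobson radical of $B$.*

*Proof.* Let $\mathcal I$ be the category of pairs $(X,\lambda)$, where $X\in\mathcal T$ and $\lambda\in\eta(X)^\vee=\operatorname{Hom}_R(\eta(X),R)$. A morphism $(X,\lambda)\to(Y,\mu)$ is a morphism $f\colon X\to Y$ with $\lambda=\mu\circ\eta(f)$.

This category is filtered. It is nonempty, and any two objects $(X,\lambda)$, $(Y,\mu)$ map to $(X\oplus Y,(\lambda,\mu))$. Given two morphisms $f,g\colon(X,\lambda)\to(Y,\mu)$, the form $\mu$ factors through
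$$\operatorname{coker}\eta(f-g)=\eta(\operatorname{coker}(f-g)).$$
So $Y\to\operatorname{coker}(f-g)$ gives a morphism in $\mathcal I$ that coequalizes $f$ and $g$. It follows that
$$
B=\varinjlim_{(X,\lambda)\in\mathcal I}\omega(X)
$$
is a filtered colimit of projective $A$-modules, and is therefore flat.

Write $[\lambda,v]\in B$ for the image of $v\in\omega(X)$ from the term indexed by $(X,\lambda)$. The defining relations are
$$
[\mu\circ\eta(f),\,v]=[\mu,\,\omega(f)v]. \tag{2}
$$
The symbol $[\lambda,v]$ is $A$-linear in $v$. It is additive in $\lambda$, because (2) applied to the diagonal $X\to X\oplus X$ and to the two inclusions gives
$$[\lambda+\mu,v]=[(\lambda,\mu),(v,v)]=[\lambda,v]+[\mu,v].$$

The formula
$$
[\lambda,v]\,[\mu,w]=[\lambda\otimes\mu,\,v\otimes w] \tag{3}
$$
respects (2), so it defines an $A$-bilinear product on $B$. Applying (2) to the associativity, symmetry and unit constraints of $\mathcal T$ shows that $B$ is a commutative $A$-algebra. Its unit is $[1,1]$, taken at $X=\mathbf 1$. Define
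$$
e\colon B\to R,\quad e[\lambda,v]=\lambda(v\otimes1),
\qquad\qquad
s\colon R\to B,\quad s(r)=[r,1],
$$
where $r$ is viewed as a linear form on $\eta(\mathbf 1)=R$. Then $e$ is an $A$-algebra homomorphism, $s$ is a ring homomorphism, $e\circ s=\mathrm{id}_R$, and $s(r)[\lambda,v]=[r\lambda,v]$.

Regard $B$ as an $R$-module through $s$. We obtain $B$-linear maps
$$
u_X\colon\ \omega(X)\otimes_AB\longrightarrow\operatorname{Hom}_R(\eta(X)^\vee,B)=\eta(X)\otimes_{R,s}B,
\qquad v\otimes1\longmapsto\bigl(\lambda\mapsto[\lambda,v]\bigr).
$$
They are natural in $X$ by (2), they are compatible with tensor products by (3), and $u_{\mathbf 1}$ is the identity. Since $\mathcal T$ is rigid, the tensor morphism $u$ is an isomorphism: the inverse of $u_X$ is the transpose of $u_{X^\vee}$ [SR, I.5.2.3].

By the definition of $e$, the base change of $u$ along $e$ is the identity of $\eta$. Hence a grading $(\eta^n)$ of $\eta$ lifts to the grading $u^{-1}(\eta^n\otimes_{R,s}B)$ of $\omega_B$. This proves (a).

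Finally, replace $B$ by its localization at the multiplicative set $1+\ker e$. The map $e$ extends to this localization, flatness and (a) are preserved, and (b) now holds. ∎

The map $s$ serves only to lift the grading and will not be used again.

### An approximate splitting gives a splitting

**Lemma 2.** *Let $\psi$ be a filtered tensor functor over a ring $B$, and let $J$ be an ideal contained in the Jacobson radical of $B$. Suppose that the underlying tensor functor has a grading $(\psi^n)$ that splits the filtration modulo $J$. Then $\psi$ is splittable.*

*Proof.* Put
$$
F^n(X)=F^n\psi(X),\qquad W_n(X)=\bigoplus_{i\le n}\psi^i(X),\qquad M^n(X)=F^n(X)\cap W_n(X).
$$
The addition map $F^{n+1}(X)\oplus W_n(X)\to\psi(X)$ is a map of finitely generated projective modules, and it is an isomorphism modulo $J$. By Nakayama's lemma it is an isomorphism. Since $F^n(X)$ contains $F^{n+1}(X)$, intersecting with $F^n(X)$ gives
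$$
F^n(X)=F^{n+1}(X)\oplus M^n(X).
$$
The filtration is finite, so $F^n(X)=\bigoplus_{i\ge n}M^i(X)$ and $\psi(X)=\bigoplus_iM^i(X)$.

Both $F$ and $W$ are functorial and compatible with tensor products. Therefore $M^n$ is functorial and $M^i(X)\otimes M^j(Y)\subset M^{i+j}(X\otimes Y)$. Also $M^0(\mathbf 1)=B$. Thus $(M^n)$ is a grading that splits $\psi$. ∎

### Proof of Theorem A

The statement is local on $S$, so let $S=\operatorname{Spec}R$. We construct a faithfully flat $R$-algebra $R'$ such that $\varphi_{R'}$ is splittable.

**The Rees family.** Let $A=R[t]$. For a filtered $R$-module $V$, define $A$-modules
$$
\widetilde V=\bigoplus_{n}F^nV\cdot t^{-n}\ \subset\ V[t,t^{-1}],
\qquad
F^i\widetilde V=\widetilde V\cap (F^iV)[t,t^{-1}].
$$
This construction is additive and functorial in $V$, and $\widetilde R=A$. For any decomposition of $V$ as in (1),
$$
F^i\widetilde V=\bigoplus_{n\ge i}V^n\otimes_R t^{-n}A. \tag{4}
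$$
Formula (4) shows that $\widetilde V$ is a filtered $A$-module. It also shows that the three natural maps
$$
\widetilde V\otimes_A\widetilde{V'}\to\widetilde{V\otimes V'},
\qquad
\widetilde V/t\widetilde V\to\operatorname{gr}V,
\qquad
\widetilde V[t^{-1}]\to V[t,t^{-1}]
$$
are filtered isomorphisms, where $\operatorname{gr}V$ is filtered by the submodules $\bigoplus_{n\ge i}\operatorname{gr}^nV$. The last two maps are compatible with tensor products.

Consequently $\psi(X)=\widetilde{\varphi(X)}$ is a filtered tensor functor over $A$, and there are isomorphisms of filtered tensor functors
$$
\psi_{A/tA}\cong\operatorname{gr}\varphi,\qquad \psi_{A[t^{-1}]}\cong\varphi_{R[t,t^{-1}]}. \tag{5}
$$

**Splitting near $t=0$.** The functor $\operatorname{gr}\varphi$ is exact, and its tautological grading splits its filtration. Apply Lemma 1 to the tensor functor underlying $\psi$ and to $A\to A/tA=R$. We get a flat $A$-algebra $B$, a surjection $e\colon B\to R$, and a grading of $\psi_B$ that splits the filtration modulo $\ker e$. By Lemma 2, $\psi_B$ is splittable.

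**Inverting $t$.** Put $R'=B[t^{-1}]$, regarded as an $R$-algebra through $R\subset A\to B$. By (5), $\varphi_{R'}\cong\psi_{R'}$, so $\varphi_{R'}$ is splittable.

The algebra $R'$ is flat over $R$. Let $\mathfrak m$ be a maximal ideal of $R$. The ring $B/\mathfrak mB$ is nonzero, because $e$ maps it onto $R/\mathfrak m$. It is flat over $(R/\mathfrak m)[t]$, so multiplication by $t$ on it is injective. Therefore
$$
0\ne B/\mathfrak mB\ \subset\ (B/\mathfrak mB)[t^{-1}]=R'/\mathfrak mR'.
$$
Hence $R'$ is faithfully flat over $R$. ∎

## 4. Other index groups and base rings

Let $\Gamma$ be a totally ordered abelian group. A *$\Gamma$-filtered module* is a finitely generated projective module $V$ with submodules $(F^\gamma V)_{\gamma\in\Gamma}$ of the form (1) for some decomposition $V=\bigoplus_{\gamma\in\Gamma}V^\gamma$. Put $F^{>\gamma}V=\sum_{\delta>\gamma}F^\delta V$ and $\operatorname{gr}^\gamma V=F^\gamma V/F^{>\gamma}V$. The other definitions of §2 carry over, with linearity taken over the base ring.

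**Theorem B.** *Let $\mathcal O$ be a ring, and let $\mathcal T$ be one of the following:*

* *(i) a Tannakian category over $\mathcal O$, where $\mathcal O$ is a field;*
* *(ii) the exact category of representations of a flat affine $\mathcal O$-group scheme $G$ on finitely generated projective modules, where every representation of $G$ is assumed to be a quotient of a direct sum of such representations.*

*Then every $\Gamma$-filtered fiber functor $\varphi$ on $\mathcal T$ over an $\mathcal O$-algebra $R$ becomes splittable over a faithfully flat $R$-algebra.*

In (ii), $G$ need not be smooth or of finite type. For this case only, we use Tannaka duality in the following form [W, Proposition 1.6], deduced there from a theorem of Tonini:

> For $G$ as in (ii) and any $\mathcal O$-algebra $A$, the natural functor from fpqc $G$-torsors over $A$ to exact $\mathcal O$-linear tensor functors on $\mathcal T$ over $A$ is an equivalence of groupoids.

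*Proof.* Replace $R[t]$ by the monoid algebra $A=\bigoplus_{\gamma\ge0}Rt^\gamma$, and $R[t,t^{-1}]$ by the group algebra $R[\Gamma]$. Let $A\to R$ send $t^\gamma$ to $0$ for all $\gamma>0$. The Rees construction and formula (4) are unchanged. They give a $\Gamma$-filtered tensor functor $\psi$ over $A$ with
$$\psi_R\cong\eta:=\operatorname{gr}\varphi,\qquad \psi_{R[\Gamma]}\cong\varphi_{R[\Gamma]}.$$

The conclusion of Lemma 1 holds for the tensor functor $\omega$ underlying $\psi$. In case (i) its proof is unchanged.

In case (ii), both $\omega=\bigoplus_\gamma (F^\gamma\varphi)\,t^{-\gamma}$ and $\eta\otimes_RA$ are exact $\mathcal O$-linear tensor functors, so they correspond to $G$-torsors over $A$. The sheaf of isomorphisms between them is fpqc-locally isomorphic to $G_A$. By descent it is $\operatorname{Spec}B$ for a flat $A$-algebra $B$. The identification $\omega_R=\eta$ is an $A$-algebra homomorphism $e\colon B\to R$, which is surjective because $A\to R$ is. The universal isomorphism $u\colon\omega_B\to\eta\otimes_RB$ reduces to this identification along $e$. Now transport gradings by $u$ and localize at $1+\ker e$, as in Lemma 1.

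In the proof of Lemma 2, replace $F^{n+1}$ by $F^{>n}$, where $n\in\Gamma$. This gives $F^n(X)=F^{>n}(X)\oplus M^n(X)$. Descending induction over the finitely many jumps of the filtration gives $F^n(X)=\bigoplus_{i\ge n}M^i(X)$. The rest of that proof is unchanged, so $\psi_B$ is splittable.

Finally, let $R'=B\otimes_AR[\Gamma]$, the localization of $B$ at all the $t^\gamma$. It is flat over $R$, and $\varphi_{R'}$ is splittable. For a maximal ideal $\mathfrak m$ of $R$, the ring $B/\mathfrak mB$ is nonzero and flat over $A/\mathfrak mA$. Each $t^\gamma$ is a nonzerodivisor on $A/\mathfrak mA$, hence on $B/\mathfrak mB$. So $B/\mathfrak mB$ embeds in $R'/\mathfrak mR'$, and $R'$ is faithfully flat over $R$. ∎
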